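\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{{\varepsilon}}

\title[Multipliers and equidistribution: a short proof]{Multipliers and equidistribution in the quadratic family: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buff and Gauthier determined the limit distribution of the parameters $c$ for which $z^2+c$ has a cycle of period $n$ and multiplier $\rho_n$, when $\frac1n\log|\rho_n|$ has a limit in $[-\infty,+\infty)$. We give a short proof of their theorem. Earlier proofs need to know that the bifurcation measure gives no mass to the boundary of any component of the interior of the Mandelbrot set. Ours uses instead an integration by parts and Parseval's identity.
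\end{abstract}

\maketitle

\section*{Introduction}

This note is about the family $f_c(z):=z^2+c$, $c\in\C$. Write $K_c$ for the set of points with bounded orbit under $f_c$, $J_c:=\partial K_c$ for the Julia set, and $M:=\{c\in\C~|~0\in K_c\}$ for the Mandelbrot set. The escape rates are
\[g_c(z):=\lim_{n\to+\infty}\frac1{2^n}\log^+\bigl|f_c^{\circ n}(z)\bigr|\quad\text{and}\quad g_M(c):=g_c(c)=2g_c(0).\]
The function $g_M$ is continuous and subharmonic, and it vanishes exactly on $M$. We normalize the Laplacian by $\Delta\log|c|=\delta_0$ and put
\[\mu_\eta:=\Delta\max(g_M,\eta)\quad\text{for }\eta\geq0.\]
Thus $\mu_0$ is the bifurcation measure $\mu_{\rm bif}$, carried by $\partial M$. For $\eta>0$, the probability measure $\mu_\eta$ is carried by the equipotential $\{g_M=\eta\}$.

Periods are always exact periods, and $\rho(C)$ is the multiplier of a cycle $C$. There is a polynomial $R_n\in\C[c,\rho]$ (see \cite{bb}) such that
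\[R_n(c,\rho)=\prod_{C\text{ of period }n}\bigl(\rho-\rho(C)\bigr)\]
whenever $f_c$ has no parabolic cycle. Let $d_n$ be its degree in $c$. The roots of $R_n(\cdot,\rho)$, counted with multiplicity, define the probability measure
\[\nu_{n,\rho}:=\Delta u_{n,\rho},\quad\text{where}\quad u_{n,\rho}(c):=\frac1{d_n}\log\bigl|R_n(c,\rho)\bigr|.\]
Bassanelli and Berteloot \cite{bb} showed that $\nu_{n,\rho}\to\mu_{\rm bif}$ when $|\rho|\leq1$. Buff and Gauthier \cite{bg} removed this restriction and allowed $\rho$ to vary with $n$. We shall reprove their result.

\begin{theorem}
Suppose that the complex numbers $\rho_n$ satisfy $\frac1n\log|\rho_n|\to L$ for some $L\in[-\infty,+\infty)$, and put $\eta:=\max(0,2L-2\log2)$. Then $\nu_{n,\rho_n}$ converges weakly to $\mu_\eta$.
\end{theorem}

The main difficulty is to control the potentials $u_{n,\rho_n}$ on the interior of $M$, which may have non-hyperbolic components. In \cite{bg} this is done in two steps. First, a theorem of Zakeri \cite{zakeri} implies that $\mu_{\rm bif}(\partial U)=0$ for each component $U$ of the interior of $M$. Second, a comparison principle for subharmonic functions exploits this vanishing. Gauthier \cite{gauthier} and, recently, Okuyama \cite{okuyama} follow the same plan in higher degree. Okuyama extends the Theorem to all degrees and gives a simpler proof of the vanishing, based on Kiwi's work on critical portraits and rational laminations.

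We need neither step. Consider the polynomials
\[Q_k(c):=f_c^{\circ k}(c),\quad\text{so that}\quad Q_0=c\quad\text{and}\quad Q_{k+1}=Q_k^2+c.\]
If a limit potential were too small at a point $c_0\in M$, then $P\mapsto P'(c_0)$ would be continuous on polynomials for the norm of $L^2(\mu_{\rm bif})$. But the $Q_k$ tend weakly to $0$ in this space, and $Q_k'(c_0)\to0$ is incompatible with $Q_{k+1}'=2Q_kQ_k'+1$.

This argument appears to be new, and it is the only part of the note for which we claim novelty. It relies on the known fact that the $Q_k$ are Faber polynomials of $M$ (see Ewing and Schober \cite{es}), which we prove in the form we need. The overall scheme, the statement of Lemma \ref{lemma:inside} and the use of the parameter $c=0$ come from \cite{bg}.

Outside $M$, we use the ergodic theorem, following Firsova and Gorbovickis \cite{fg}. They showed that the $n$-th roots of the multipliers have a common asymptotic behavior for most cycles, though not for all cycles as asserted in Section 2 of the arXiv version of \cite{bg}. As in \cite{okuyama}, an upper bound and the maximum principle are enough here. It suffices to prove this bound one parameter at a time, so no holomorphic motion is needed.

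Section 1 derives the Theorem from three lemmas. The first two concern parameters outside $M$ and are proved in Section 2. The third concerns the interior of $M$ and is proved in Section 3.

\section{Reduction of the Theorem to three lemmas}

We use three classical facts about the quadratic family (see \cite{cg}, and \cite{bdk} for the coding).
\begin{itemize}
\item[(A)] On $M$, we have $|Q_k|\leq2$ for all $k\geq0$.
\item[(B)] If $c\notin M$, then $K_c=J_c$, all cycles are repelling, and $f_c:J_c\to J_c$ is topologically conjugate to the shift on $\{0,1\}^\N$.
\item[(C)] (Douady and Hubbard \cite{dh}.) There is a conformal isomorphism $\Phi:\C-M\to\C-\overline\D$ with $\log|\Phi|=g_M$. For large $|c|$, it is given, with principal branches, by
\[\Phi(c)=c\prod_{j\geq0}\left(1+\frac{c}{Q_j(c)^2}\right)^{2^{-j-1}}.\]
In particular, $\Phi(c)\sim c$ at infinity.
\end{itemize}

Let $(\rho_n)$, $L$ and $\eta$ be as in the Theorem, and write
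\[\nu_n:=\nu_{n,\rho_n},\quad p_n:=u_{n,\rho_n}-2\log2\quad\text{and}\quad G:=\max(g_M,\eta).\]

\begin{lemma}\label{lemma:infinity}
The measures $\nu_n$ are supported in a common closed disk, and
\[p_n(c)=\int\log|c-x|\,\d\nu_n(x).\]
\end{lemma}

\begin{lemma}\label{lemma:outside}
For every $c\notin M$, we have $\limsup p_n(c)\leq G(c)$.
\end{lemma}

\begin{lemma}\label{lemma:inside}
Let $p$ be subharmonic on $\C$. If $p\leq g_M$ on $\C$, with equality outside $M$, then $p=g_M$ on $\C$.
\end{lemma}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{lemma:infinity}, it is enough to show that every weak limit $\nu$ of a subsequence of $(\nu_n)$ equals $\mu_\eta$. Along such a subsequence, $p_n$ converges in $L^1_{\rm loc}$ to
\[p(c):=\int\log|c-x|\,\d\nu(x).\]
After a further extraction, it also converges almost everywhere.

Lemma \ref{lemma:outside} gives $p\leq G$ almost everywhere outside $M$. Since $p$ satisfies the submean inequality and $G$ is continuous, this holds everywhere outside $M$. For $t>0$, the maximum principle then gives $p\leq\max(t,\eta)$ on $\{g_M\leq t\}$. Letting $t\to0$, we obtain $p\leq G$ on all of $\C$.

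The function $p-g_M$ is harmonic near infinity and tends to $0$ there. It is therefore subharmonic on the domain $\{g_M>\eta\}\cup\{\infty\}$, where it is nonpositive and vanishes at $\infty$. By the maximum principle,
\[p=g_M\quad\text{on }\{g_M>\eta\}.\]
If $\eta=0$, Lemma \ref{lemma:inside} yields $p=g_M$, and so $\nu=\mu_0$.

Suppose that $\eta>0$, that is, $L>\log2$. For $n\geq2$, the map $f_0$ has $2d_n/n$ cycles of period $n$ (see Section 2), each with multiplier $2^n$. Hence
\[p_n(0)=\frac2n\log|\rho_n-2^n|-2\log2\longrightarrow\eta.\]
As $\log|x|$ is upper semicontinuous, it follows that $p(0)\geq\eta$. By (C), the set $\{g_M<\eta\}$ is a domain bounded by an analytic Jordan curve. It contains $0$, and $p\leq\eta$ on it, so $p=\eta$ on it. Thus $p=G$ almost everywhere, and $\nu=\Delta G=\mu_\eta$.
\end{proof}

\section{Multipliers outside the Mandelbrot set}

If $c\notin M$ or $c=0$, the map $f_c^{\circ n}$ has $2^n$ distinct fixed points for every $n$. For all these parameters, the number $k_n$ of points of period $n$ is thus determined by $\sum_{m|n}k_m=2^n$. In particular $k_n\sim2^n$. The next proof also shows that $k_n=2d_n$.

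\begin{proof}[Proof of Lemma \ref{lemma:infinity}]
Let $C$ be a cycle of $f_c$, of period $n$, and let $r$ be the largest modulus of its points. Then $r^2\leq r+|c|$, so every $z\in C$ satisfies
\[|z^2+c|\leq r\leq1+|c|^{1/2}.\]
As $c\to\infty$, we therefore have $|z|\sim|c|^{1/2}$, and hence
\[|\rho(C)|^{1/n}\sim2|c|^{1/2},\]
uniformly in $n$ and $C$. The sequence $|\rho_n|^{1/n}$ is bounded, so the roots of all the polynomials $R_n(\cdot,\rho_n)$ lie in one disk. Moreover, for fixed $n$ and $\rho$, multiplying over the $k_n/n$ cycles gives $|R_n(c,\rho)|\sim|4c|^{k_n/2}$. So $R_n(\cdot,\rho)$ has degree $d_n=k_n/2$, and its leading coefficient has modulus $4^{d_n}$. Factoring $R_n(\cdot,\rho_n)$ gives the formula for $p_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:outside}]
Fix $c\notin M$. Let $F_n$ be the set of fixed points of $f_c^{\circ n}$. Since $0\notin J_c$, the functions
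\[\chi_n(z):=\frac1n\log\bigl|(f_c^{\circ n})'(z)\bigr|=\frac1n\sum_{j=0}^{n-1}\log\bigl|2f_c^{\circ j}(z)\bigr|\]
are the Birkhoff averages of the continuous function $\log|2z|$ on $J_c$. Identify $J_c$ with $\{0,1\}^\N$ by (B), and give it the $(\frac12,\frac12)$-Bernoulli measure. By the ergodic theorem, $\chi_n$ converges in $L^1$ to a constant $\Lambda$.

Each of the $2^n$ cylinders of length $n$ has measure $2^{-n}$ and contains exactly one point of $F_n$. Let $\omega_m$ be the largest oscillation of $\log|2z|$ on a cylinder of length $m$, so that $\omega_m\to0$. On a cylinder of length $n$, the oscillation of $\chi_n$ is at most $(\omega_1+\dots+\omega_n)/n$, which tends to $0$. Consequently,
\begin{equation}\label{eq:lln}
\eps_n:=\frac1{2^n}\sum_{z\in F_n}\bigl|\chi_n(z)-\Lambda\bigr|\longrightarrow0.
\end{equation}
To compute $\Lambda$, observe that $f_c$ permutes $F_n$ and that the product of the roots of $f_c^{\circ n}(z)-z$ is $f_c^{\circ n}(0)$. Hence
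\[\frac1{2^n}\sum_{z\in F_n}\chi_n(z)=\frac1{2^n}\sum_{z\in F_n}\log|2z|=\log2+\frac1{2^n}\log\bigl|f_c^{\circ n}(0)\bigr|.\]
Letting $n\to+\infty$, we find $2\Lambda=2\log2+g_M(c)$.

Now put $L_n:=\frac1n\log|\rho_n|$. If $z$ belongs to a cycle $C$ of period $n$, then
\[\frac1n\log\bigl|\rho_n-\rho(C)\bigr|\leq\frac{\log2}n+\max\bigl(L_n,\chi_n(z)\bigr)\leq\frac{\log2}n+\max(L_n,\Lambda)+\bigl|\chi_n(z)-\Lambda\bigr|.\]
Summing over the $2d_n$ points of period $n$ and dividing by $d_n$, we get
\[u_{n,\rho_n}(c)\leq\frac{2\log2}n+2\max(L_n,\Lambda)+\frac{2^n}{d_n}\,\eps_n.\]
By (\ref{eq:lln}), the right-hand side tends to $\max(2L,2\Lambda)=G(c)+2\log2$.
\end{proof}

\section{Inside the Mandelbrot set}

For a polynomial $P$, expand $P\circ\Phi^{-1}$ as a Laurent series,
\[P\circ\Phi^{-1}(w)=\sum_{j\leq\deg P}\widehat P(j)\,w^j\quad\text{for }|w|>1,\]
and put $\widehat P(j):=0$ for $j>\deg P$.

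\begin{lemma}\label{lemma:laurent}
Every polynomial $P$ satisfies
\begin{equation}\label{eq:parseval}
\int|P|^2\,\d\mu_{\rm bif}=\sum_{j\in\Z}\bigl|\widehat P(j)\bigr|^2.
\end{equation}
Moreover, $\widehat{Q_k}(j)=0$ whenever $|j|<2^k-1$.
\end{lemma}

\begin{proof}
For $t>0$, (C) shows that $\mu_t$ is the image under $\Phi^{-1}$ of the uniform probability measure on the circle $|w|=\e^t$. By Parseval's identity,
\[\int|P|^2\,\d\mu_t=\sum_{j\leq\deg P}\bigl|\widehat P(j)\bigr|^2\e^{2jt}.\]
As $t\to0$, we have $\mu_t\to\mu_{\rm bif}$, because $\max(g_M,t)\to g_M$ uniformly. Monotone convergence for the terms with $j<0$ then gives (\ref{eq:parseval}).

Next, fix $k$ and put $N:=2^k=\deg Q_k$. For $|c|\geq4$, the sequence $|Q_j(c)|$ is increasing. Since $Q_{j+1}=Q_j^2\cdot(1+c/Q_j^2)$, the formula in (C) gives, as $c\to\infty$,
\[\Phi^N=Q_k\prod_{j\geq k}\left(1+\frac c{Q_j^2}\right)^{2^{k-j-1}}=Q_k\cdot\left(1+O\left(\frac{c}{Q_k^2}\right)\right)=Q_k+O\bigl(c^{1-N}\bigr).\]
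In other words, $Q_k\circ\Phi^{-1}(w)=w^N+O(w^{1-N})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:inside}]
The function $h:=g_M-p$ is nonnegative, lower semicontinuous and integrable, and it vanishes outside $M$. Having compact support, the distribution $\Delta h=\mu_{\rm bif}-\Delta p$ can be tested against $|P|^2$ for any polynomial $P$. With our normalization, $\Delta|P|^2=\frac2\pi|P'|^2$. Since $\Delta p$ is a positive measure, we obtain
\begin{equation}\label{eq:key}
\frac2\pi\int h\,|P'|^2\,\d A=\int|P|^2\,\d\mu_{\rm bif}-\int|P|^2\,\Delta p\leq\int|P|^2\,\d\mu_{\rm bif},
\end{equation}
where $\d A$ is the area measure.

Suppose that $h(c_0)>0$ for some $c_0$, which necessarily lies in $M$. By lower semicontinuity, there are $\eps,r>0$ such that $h\geq\eps$ on the disk $D$ of center $c_0$ and radius $r$. The submean inequality, (\ref{eq:key}) and (\ref{eq:parseval}) give, for every polynomial $P$,
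\[\bigl|P'(c_0)\bigr|^2\leq\frac1{\pi r^2}\int_D|P'|^2\,\d A\leq\frac1{2\eps r^2}\sum_{j\in\Z}\bigl|\widehat P(j)\bigr|^2.\]
So $\widehat P\mapsto P'(c_0)$ is a bounded linear form on a subspace of $\ell^2(\Z)$. By the Riesz representation theorem, there is a sequence $(b_j)\in\ell^2(\Z)$ such that
\[P'(c_0)=\sum_{j\in\Z}b_j\widehat P(j)\quad\text{for every polynomial }P.\]
Take $P=Q_k$. By (A) and Lemma \ref{lemma:laurent}, the sequence $\widehat{Q_k}$ has norm at most $2$ and vanishes for $|j|<2^k-1$. The Cauchy--Schwarz inequality yields
\[\bigl|Q_k'(c_0)\bigr|^2\leq4\sum_{|j|\geq2^k-1}|b_j|^2\underset{k\to+\infty}\longrightarrow0.\]
On the other hand, differentiating $Q_{k+1}=Q_k^2+c$ and using $|Q_k(c_0)|\leq2$ gives
\[1\leq\bigl|Q_{k+1}'(c_0)\bigr|+4\bigl|Q_k'(c_0)\bigr|\quad\text{for all }k.\]
This is a contradiction, so $h=0$.
\end{proof}

\end{document}
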